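# A short proof of the Edgeworth expansion for coefficients of random matrix products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao, Grama and Liu proved a first-order Edgeworth expansion, with a target function, for the coefficients of a product of i.i.d. invertible matrices. We give a short proof with a smaller remainder. After one truncation, the Laplace transform of the log-coefficient equals $e^{n\Lambda(z)}$ times a bounded holomorphic function. Esseen's argument for independent sums then applies directly. The same estimate gives their Cramér-type expansion and their local limit theorem with moderate deviations.

## 1. Statement and background

Let $d\ge2$, let $g_1,g_2,\dots$ be i.i.d. with law $\mu$ on $\mathrm{GL}_d(\mathbb R)$, and put $G_n=g_n\cdots g_1$ and $N(g)=\max(\|g\|,\|g^{-1}\|)$. We make the assumptions of [XGL1]:

* $\mathbb E N(g_1)^{\varepsilon}<\infty$ for some $\varepsilon>0$.
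* The closed semigroup generated by $\operatorname{supp}\mu$ is strongly irreducible and contains a proximal matrix.

The case $d=1$ must be excluded, since the expansion fails for lattice walks.

We represent points of projective space $X$ by unit vectors and identify $\mathbb R^d$ with its dual. Thus $|gx|$ is a Euclidean norm, while $g\cdot x$ denotes the projective action. Put $\operatorname{dist}(x,x')=|x\wedge x'|$ and $\delta(y,x)=|\langle y,x\rangle|$. The function $\delta(y,\cdot)$ is $\sqrt2$-Lipschitz. Let $\mathcal B_\gamma$ be the space of complex $\gamma$-Hölder functions on $X$, where $\|\cdot\|_\gamma$ is the sup norm plus the Hölder seminorm. We study
$$S_n=\log|\langle y,G_nx\rangle|=\log|G_nx|+\log\delta(y,G_n\cdot x)\in[-\infty,\infty).$$

Let $\nu$ be the stationary measure. Let $e^{\Lambda(z)}$ be the leading eigenvalue of the transfer operator recalled in §2. Then $\lambda=\Lambda'(0)$ is the top Lyapunov exponent, and $\sigma^2=\Lambda''(0)>0$. Define
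$$b_\varphi(x)=\lim_{n}\mathbb E\big[(\log|G_nx|-n\lambda)\varphi(G_n\cdot x)\big],\qquad d_\varphi(y)=\int\varphi\,\log\delta(y,\cdot)\,d\nu .$$
Both are shown to exist below. With $\Phi$ the standard normal distribution function, the error in the Edgeworth expansion is
$$\begin{aligned}\Delta_n(t)={}&\mathbb E\big[\varphi(G_n\cdot x);\,S_n\le n\lambda+t\sigma\sqrt n\big]\\&-\nu(\varphi)\Big[\Phi(t)+\frac{\Lambda'''(0)}{6\sigma^3\sqrt n}(1-t^2)\Phi'(t)\Big]+\frac{b_\varphi(x)+d_\varphi(y)}{\sigma\sqrt n}\Phi'(t).\end{aligned}$$

**Theorem 1.** *Fix $\gamma\in(0,1]$. There are a constant $C$ and a sequence $\varepsilon_n\to0$ such that, for all $n\ge1$, $t\in\mathbb R$, $x,y\in X$ and $\varphi\in\mathcal B_\gamma$:*

*(a) $|\Delta_n(t)|\le \varepsilon_n\,\nu(|\varphi|)/\sqrt n+C\|\varphi\|_\gamma/n$;*

*(b) in fact, $|\Delta_n(t)|\le C\|\varphi\|_\gamma/n$.*

The proof also gives $|b_\varphi+d_\varphi|\le C\|\varphi\|_\gamma$, so the Berry–Esseen bound [XGL1, Theorem 2.4] follows.

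### Previous results

Guivarc'h and Raugi [GR] proved the central limit theorem for $S_n$. Cuny, Dedecker, Merlevède and Peligrad [CDMP] obtained the rate $\log n/\sqrt n$, and Dinh, Kaufmann and Wu [DKW1, DKW2] the rate $1/\sqrt n$.

The Edgeworth expansion is due to Xiao, Grama and Liu [XGL1, Theorem 2.3; XGL2]. Their remainder is
$$\nu(\varphi)\,o(n^{-1/2})+\|\varphi\|_\gamma\,O(n^{-1+\varepsilon})\qquad\text{for every }\varepsilon>0.\tag{1}$$
Their proof, the only one I know of, has three stages.

1. It imports and sharpens the Edgeworth expansion with targets for $\log|G_nx|$ from [XGL4], which rests on a smoothing inequality in the complex plane.
2. It applies that expansion to each of about $\log^2n$ pieces of a partition of unity that is refined as $n$ grows.
3. It recovers $d_\varphi$ from upper and lower Riemann sums, with a Hölder exponent that shrinks with $\varepsilon$.

For $\log|G_nx|$, expansions beyond first order are known under additional hypotheses [FP, Ha].

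### What is new

Proposition 3 below makes all three stages unnecessary. **Sections 2–4 are the whole proof of (a).** They use only the classical spectral theory of the transfer operator and Esseen's smoothing inequality.

The proof of (1) reduces to $\varphi\ge0$, so for signed $\varphi$ it yields $\nu(|\varphi|)$ in place of $\nu(\varphi)$. Part (a) is that result, with $n^{-1+\varepsilon}$ improved to $n^{-1}$.

Section 5 proves (b), which appears to be new. It implies (1) exactly as written, even when $\nu(\varphi)=0$. Section 6 derives the two other exponential-moment theorems of [XGL1]. I do not treat the separate results of [XGL1] under weaker moments, or its auxiliary version of (1) for tilted measures.

The idea of moving $\log\delta$ into a frequency-dependent test function appears in discretised form in [DKW1]. It also appears in [XGL5] for positive matrices, where there is no singularity. The conclusion of Proposition 3 is a "quasi-power" estimate in the sense of Hwang [Hw]. The new step is to bound the main term uniformly in the truncation level $k$, by comparing consecutive levels at a time proportional to $k$.

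## 2. Classical tools

Put $P_zh(x)=\mathbb E[|g_1x|^zh(g_1\cdot x)]$, so that $P_z^nh(x)=\mathbb E[|G_nx|^zh(G_n\cdot x)]$. For every sufficiently small $\gamma>0$ there are $C$, $r_0>0$ and $\rho<1$ with the following properties. Operator norms are taken on $\mathcal B_\gamma$.

**(L1)** $\mathbb E\operatorname{dist}(G_n\cdot x,G_n\cdot x')^\gamma\le C\rho^n\operatorname{dist}(x,x')^\gamma$.

**(L2)** The operator $P_z$ is bounded and depends holomorphically on $z$ in a strip around the imaginary axis. On a neighbourhood of the disc $|z|\le r_0$ there are a holomorphic function $\Lambda$, real on the real axis, and a holomorphic family of operators $\Pi_z$, with
$$\|e^{-n\Lambda(z)}P_z^n-\Pi_z\|\le C\rho^n .$$
Moreover $\Pi_0h=\nu(h)$, $\Lambda(0)=0$, $\Lambda'(0)=\lambda$ and $\Lambda''(0)>0$.

**(L3)** As $n\to\infty$, $\|P_{iu}^n\|\to0$ exponentially fast, uniformly for $u$ in any compact subset of $\mathbb R\setminus\{0\}$.

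These facts go back to Le Page [LP]. See [BL, Chapter V] for (L1) and (L2), and [BQ, Chapter 15] for (L3); see also [DKW1, §2.3]. None of them concerns coefficients. They also hold for the law of $g_1^{\mathsf T}$, which satisfies the same assumptions and has the same $\lambda$. We call its stationary measure $\nu^*$.

Below, $C$ and $c$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on $\mu$ and $\gamma$.

We also need Guivarc'h's regularity estimate [G; BQ, Lemma 14.11]. We include a short version of the usual large deviation proof.

**Lemma 2.** *For $n\ge k\ge0$ and $x,y\in X$, we have $\mathbb P\big(\delta(y,G_n\cdot x)\le e^{-k}\big)\le Ce^{-ck}$.*

*Proof.* Conditioning on $G_{n-k}$, we may assume $n=k$. Write $G=G_k$ and fix $\epsilon\in(0,1/2)$ with $\rho e^{3\gamma\epsilon}<1$. By (L2), $\mathbb E|Gx|^s\le Ce^{k(\lambda s+Cs^2)}$ for small real $s$, and likewise for $G^{\mathsf T}$. Apply Markov's inequality to these bounds and to (L1). Outside an event of probability $Ce^{-ck}$, we have for every standard basis vector $e_i$
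$$|G^{\mathsf T}y|\ge e^{(\lambda-\epsilon)k},\qquad|Ge_i|\le e^{(\lambda+\epsilon)k},\qquad\operatorname{dist}(G\cdot x,G\cdot e_i)\le e^{-3\epsilon k}.$$
Some $i$ satisfies $|\langle y,Ge_i\rangle|\ge|G^{\mathsf T}y|/\sqrt d$. For that $i$,
$$\delta(y,G\cdot x)\ge\delta(y,G\cdot e_i)-\sqrt2e^{-3\epsilon k}\ge d^{-1/2}e^{-2\epsilon k}-\sqrt2e^{-3\epsilon k}.$$
This exceeds $e^{-k}$ for large $k$. Small $k$ are absorbed in $C$. ∎

Integrating in $x$ against $\nu$, and doing the same for the transposed walk, we get for small $\gamma$
$$\sup_y\int\delta(y,\cdot)^{-\gamma}\,d(\nu+\nu^*)<\infty.\tag{2}$$
In particular $d_\varphi$ is well defined.

Decreasing $\gamma$ does not increase $\|\varphi\|_\gamma$. So it suffices to work with one $\gamma$ for which (L1)–(L3) and (2) hold and $\mathbb EN(g_1)^{2\gamma}<\infty$. We fix such a $\gamma$.

## 3. The key estimate

Fix $x,y$ and $\varphi$ with $\|\varphi\|_\gamma\le1$. For an integer $k\ge0$, truncate the singular term:
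$$\ell_k=\max(\log\delta(y,\cdot),-k),\qquad S_{n,k}=\log|G_nx|+\ell_k(G_n\cdot x).$$
By Lemma 2,
$$\mathbb P(S_{n,k}\ne S_n)\le Ce^{-ck}\qquad(n\ge k).\tag{3}$$
The function $\ell_k$ takes values in $[-k,0]$ and is $\sqrt2e^k$-Lipschitz. Hence, for small $|\operatorname{Re}z|$,
$$\mathbb E\big[\varphi(G_n\cdot x)e^{zS_{n,k}}\big]=P_z^n(\varphi e^{z\ell_k})(x),\qquad\|\varphi e^{z\ell_k}\|_\gamma\le C(1+|z|)e^{2k}.\tag{4}$$
Define the holomorphic function
$$A_{n,k}(z)=e^{-n\Lambda(z)}\,\mathbb E\big[\varphi(G_n\cdot x)e^{zS_{n,k}}\big].$$

**Proposition 3.** *There are $r>0$ and an integer $K\ge1$, independent of $x,y,\varphi$, and a holomorphic function $A$ on $|z|<r$, such that on this disc*
$$|A|\le C\qquad\text{and}\qquad|A_{n,k}-A|\le Ce^{-ck}\quad\text{whenever }n\ge Kk.$$
*Moreover $A(0)=\nu(\varphi)$ and $A'(0)=b_\varphi(x)+d_\varphi(y)$.*

*Proof.* Choose $K$ with $\rho^K\le e^{-3}$, and put $a_k(z)=\Pi_z(\varphi e^{z\ell_k})(x)$. By (L2) and (4), for small $|z|$,
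$$|A_{n,k}(z)-a_k(z)|\le C\rho^ne^{2k}\le Ce^{-k}\qquad(n\ge Kk).\tag{5}$$

We compare levels $k$ and $k+1$ at the time $m=K(k+1)$. The functions $\ell_k$ and $\ell_{k+1}$ agree where $\delta(y,\cdot)>e^{-k}$. By Cauchy–Schwarz,
$$|A_{m,k+1}(z)-A_{m,k}(z)|\le|e^{-m\Lambda(z)}|\cdot2e^{|z|(k+1)}\cdot\big(\mathbb E|G_mx|^{2\operatorname{Re}z}\big)^{1/2}\cdot\mathbb P\big(\delta(y,G_m\cdot x)\le e^{-k}\big)^{1/2}.$$
Each of the first three factors is at most $Ce^{C|z|k}$, by (L2) and $\Lambda(z)=O(|z|)$. The last is at most $Ce^{-ck}$, by Lemma 2. If $r$ is small enough, the product therefore decays exponentially in $k$ on $|z|<r$.

With (5), this gives $|a_{k+1}-a_k|\le Ce^{-ck}$. Also $|a_0|=|\Pi_z\varphi(x)|\le C$. So $a_k$ converges uniformly to a function $A$ with $|A|\le C$ and $|a_k-A|\le Ce^{-ck}$. The stated estimate follows from (5).

Uniform convergence preserves holomorphy and derivatives at $0$. We have
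$$A_{n,k}(0)=\mathbb E\varphi(G_n\cdot x),\qquad A_{n,k}'(0)=\mathbb E\big[(\log|G_nx|-n\lambda)\varphi(G_n\cdot x)\big]+\mathbb E(\varphi\ell_k)(G_n\cdot x).$$
Letting $n\to\infty$ shows that $b_\varphi(x)$ exists, that $a_k(0)=\nu(\varphi)$, and that $a_k'(0)=b_\varphi(x)+\nu(\varphi\ell_k)$. Now let $k\to\infty$, using (2) and dominated convergence. ∎

## 4. Proof of Theorem 1(a)

What remains is Esseen's classical computation. His smoothing inequality [P, Chapter V, Theorem 2] reads as follows. Let $F$ be bounded and nondecreasing. Let $F_0$ be differentiable and of bounded variation, with the same limits as $F$ at $\pm\infty$. If $f,f_0$ are their Fourier–Stieltjes transforms, then for every $U>0$,
$$\sup|F-F_0|\le\int_{-U}^U|f(u)-f_0(u)|\frac{du}{|u|}+\frac{C\sup|F_0'|}{U},$$
with an absolute constant $C$.

**Lemma 4.** *Let $L,B$ be holomorphic and bounded by $M$ on $|z|<r$, and real on the real axis. Assume $L(0)=L'(0)=0$ and $L''(0)=\tau^2\ge1/M$, with $\tau>0$. Let $\pi$ be a finite positive measure on $\mathbb R$ such that*
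$$\hat\pi(u):=\int e^{iuw}\pi(dw)=e^{nL(iu)}B(iu)\qquad(|u|<r).$$
*Put*
$$H(t)=B(0)\Big[\Phi(t)+\frac{L'''(0)}{6\tau^3\sqrt n}(1-t^2)\Phi'(t)\Big]-\frac{B'(0)}{\tau\sqrt n}\Phi'(t).$$
*There are $C$ and $r_1\in(0,1)$, depending only on $r$ and $M$, such that for all $U\ge1$,*
$$\sup_t\big|\pi((-\infty,t\tau\sqrt n\,])-H(t)\big|\le\frac Cn+\frac{CB(0)}{U\sqrt n}+\int_{r_1\le|u|\le U}|\hat\pi(u)|\frac{du}{|u|}.$$

*Proof.* Apply the smoothing inequality with $F(w)=\pi((-\infty,w])$ and $F_0(w)=H(w/(\tau\sqrt n))$. Then $\sup|F_0'|\le CB(0)/\sqrt n+C/n$, and
$$f_0(u)=e^{-n\tau^2u^2/2}\Big[B(0)\Big(1+\frac n6L'''(0)(iu)^3\Big)+B'(0)\,iu\Big].$$
Put $R=nL(iu)+n\tau^2u^2/2$. If $r_1$ is small and $|u|\le r_1$, then
$$R=\tfrac n6L'''(0)(iu)^3+O(nu^4),\qquad|R|\le Cn|u|^3\le n\tau^2u^2/4.$$
Multiplying $e^R=1+R+O(|R|^2e^{|R|})$ by $B(iu)=B(0)+B'(0)iu+O(u^2)$ gives
$$|\hat\pi(u)-f_0(u)|\le C(u^2+nu^4+n^2u^6)\,e^{-n\tau^2u^2/4}\qquad(|u|\le r_1).$$
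The integral of the right side against $du/|u|$ is $O(1/n)$. The integral of $|f_0(u)|/|u|$ over $|u|\ge r_1$ is exponentially small. ∎

*Proof of Theorem 1(a).* Split the real and imaginary parts of $\varphi$ into positive and negative parts, and rescale. This reduces us to $\varphi\ge0$ and $\|\varphi\|_\gamma\le1$. Since $|A'(0)|\le C$, we may also assume that $n$ is large.

Take $k=\lceil\log^2n\rceil$, so that $n\ge Kk$ and $e^{-ck}=O(1/n)$. By Proposition 3, Lemma 4 applies to
$$\pi(dw)=\mathbb E[\varphi(G_n\cdot x);\,S_{n,k}-n\lambda\in dw],\qquad L(z)=\Lambda(z)-\lambda z,\qquad B=A_{n,k}.$$
By Proposition 3 and Cauchy's estimate, $B(0)=\nu(\varphi)+O(1/n)$ and $B'(0)=b_\varphi(x)+d_\varphi(y)+O(1/n)$. By (3), replacing $S_{n,k}$ with $S_n$ costs $O(1/n)$. Thus, for all $U\ge1$,
$$\sup_t|\Delta_n(t)|\le\frac Cn+\frac{C\nu(\varphi)}{U\sqrt n}+\int_{r_1\le|u|\le U}\big|P_{iu}^n(\varphi e^{iu\ell_k})(x)\big|\frac{du}{|u|}.\tag{6}$$
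By (L3) and (4), the integral is at most $C_U\rho_U^ne^{2k}$ with $\rho_U<1$. This is at most $1/n$ for $n\ge n_0(U)$, where $n_0(U)$ does not depend on $x,y,\varphi$. Letting $U=U_n$ tend to infinity slowly enough proves (a). ∎

## 5. Removing the term $o(n^{-1/2})$

Part (b) follows from (4) and (6) with $U=n$, once (L3) is replaced by the following estimate.

**Proposition 5.** *For all large $n$, all $r_1\le|u|\le n$ and all $h\in\mathcal B_\gamma$,*
$$\|P_{iu}^nh\|_\infty\le e^{-n^{1/3}}\|h\|_\gamma .$$

The scheme of finding a little cancellation and iterating it is Dolgopyat's [D]. Stronger bounds for split semisimple groups are due to Li [Li]. The proof below does not use (L3).

*Proof.* Write $Q=P_{iu}$. We use the bound $|e^{iua}-e^{iub}|\le2n|a-b|^\gamma$ for real $a,b$.

The map $x\mapsto\log|gx|$ is $\sqrt2N(g)^2$-Lipschitz. Summing over the steps of the walk and using (L1) gives
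$$\mathbb E\big|\log|G_jx|-\log|G_jx'|\big|^\gamma\le C\operatorname{dist}(x,x')^\gamma .$$
With (L1) again, this yields
$$\|Q^jh\|_\gamma\le Cn\|h\|_\gamma\qquad(j\ge0).\tag{7}$$

**Step 1: cancellation at two nearby points.** We claim that if $c_0$ is a small constant and $\theta=\operatorname{dist}(x,x')\le c_0/|u|$, then for all $m\ge1$,
$$|Q^mh(x)|+|Q^mh(x')|\le(2-cu^2\theta^2)\|h\|_\infty+Cn\rho^m\|h\|_\gamma.\tag{8}$$

Let $a$ have law $\nu^*$ and be independent of $G=G_m$. Then $Y=G^{\mathsf T}\cdot a$ also has law $\nu^*$. We have
$$|Gx|\,\delta(a,G\cdot x)=|G^{\mathsf T}a|\,\delta(Y,x),$$
and both sides are almost surely positive by (2). Therefore
$$Q^mh(x)=\mathbb E\big[\delta(Y,x)^{iu}Z(x)\big],\qquad Z(x)=|G^{\mathsf T}a|^{iu}\,\delta(a,G\cdot x)^{-iu}\,h(G\cdot x).$$
For $p,p'\in X$,
$$|\log\delta(a,p)-\log\delta(a,p')|\le\frac{\sqrt2\operatorname{dist}(p,p')}{\min(\delta(a,p),\delta(a,p'))}.$$
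Integrating first in $a$ by (2), and then in $G$ by (L1), we get $\mathbb E|Z(x)-Z(x')|\le Cn\rho^m\|h\|_\gamma$.

Put $\xi=\log\delta(Y,x')-\log\delta(Y,x)$. Up to the error just found, the left side of (8) is at most
$$\max_{|\omega|=1}\big|\mathbb E\big[\delta(Y,x)^{iu}Z(x)(1+\omega e^{iu\xi})\big]\big|\le\|h\|_\infty\big(2+2|\mathbb Ee^{iu\xi}|\big)^{1/2},$$
by Cauchy–Schwarz. So it suffices to show that $1-|\mathbb Ee^{iu\xi}|^2\ge cu^2\theta^2$.

Write $x'=\sqrt{1-\theta^2}\,x+\theta w$ with $w$ a unit vector orthogonal to $x$. Then
$$\xi=\text{const}+\log\Big|1+\frac{\theta R}{\sqrt{1-\theta^2}}\Big|,\qquad R=\frac{\langle Y,w\rangle}{\langle Y,x\rangle}.$$
Let $(\tilde R,\tilde\xi)$ be a copy of $(R,\xi)$ independent of $Y$. We have
$$|R|\le1/\delta(Y,x),\qquad|R-\tilde R|\ge|\langle Y,w-\tilde Rx\rangle|,\qquad|w-\tilde Rx|\ge1.$$
By (2), there is a constant $M\ge1$ such that, with probability at least $1/2$, both $|R|,|\tilde R|\le M$ and $|R-\tilde R|\ge1/M$.

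Take $c_0\le r_1/(8M)$. On this event the mean value theorem gives
$$\theta/(2M)\le|\xi-\tilde\xi|\le8M\theta\le1/|u|.$$
Hence $1-|\mathbb Ee^{iu\xi}|^2=\mathbb E[1-\cos u(\xi-\tilde\xi)]\ge cu^2\theta^2$, which proves (8).

**Step 2: averaging.** Let $x,x'$ have law $\nu$ and be independent of each other and of the walk. Put $D_j=\operatorname{dist}(G_j\cdot x,G_j\cdot x')$ and $\theta_0=c_0/|u|$.

By (2) and $d\ge2$, the measure $\nu$ has no atoms. Since $\theta_0\le c_0/r_1$, we can decrease $c_0$ so that $\mathbb P(D_0\le\theta_0)\le1/4$. By (L1), $\mathbb P(D_J>\theta_0)\le1/4$ for $J=\lceil C\log n\rceil$. So some deterministic $j\in\{1,\dots,J\}$ satisfies
$$\mathbb P(D_j\le\theta_0<D_{j-1})\ge1/(2J).$$
Now $D_j\ge N(g_j)^{-4}D_{j-1}$, and Markov's inequality gives $\mathbb P(N(g_j)>(CJ)^{1/\gamma})\le1/(4J)$. For large $n$ it follows that
$$\mathbb E[u^2D_j^2;\,D_j\le\theta_0]\ge(\log n)^{-C}.$$
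Both $G_j\cdot x$ and $G_j\cdot x'$ have law $\nu$. Average (8) over this pair, using the trivial bound $2\|h\|_\infty$ when $D_j>\theta_0$. This gives
$$\nu(|Q^mh|)\le(1-\eta)\|h\|_\infty+Cn\rho^m\|h\|_\gamma,\qquad\eta=(\log n)^{-C}.$$

**Step 3: iteration.** By (L2) at $z=0$,
$$|Q^{2m}h|\le P_0^m|Q^mh|\le\nu(|Q^mh|)+C\rho^m\|Q^mh\|_\gamma .$$
With (7) and Step 2, we obtain
$$\|Q^{2m}h\|_\infty\le(1-\eta)\|h\|_\infty+Cn\rho^m\|h\|_\gamma .$$
Take $m=\lfloor\sqrt n\rfloor$ and apply this to $h,Q^{2m}h,Q^{4m}h,\dots$, bounding their Hölder norms by (7). Since $Q$ does not increase the sup norm,
$$\|Q^nh\|_\infty\le\big((1-\eta)^{\lfloor n/(2m)\rfloor}+Cn^3\rho^m\big)\|h\|_\gamma\le e^{-n^{1/3}}\|h\|_\gamma$$
for large $n$. ∎

## 6. Moderate deviations

Proposition 3 holds on a full disc, so it also gives Theorems 2.8 and 2.9 of [XGL1] (see also [XGL3]). This section does not use §5.

The Cramér series $\zeta$ is defined near $0$ by $s\Lambda'(s)-\Lambda(s)=v^2/2-v^3\zeta(v)$, where $s$ solves $\Lambda'(s)=\lambda+\sigma v$.

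**Theorem 6.** *Let $\varphi\in\mathcal B_\gamma$ and $0\le t_n=o(\sqrt n)$. The following hold uniformly in $x,y\in X$ and in the stated range of $t$.*

*(i) For $0\le t\le t_n$,*
$$\mathbb E\big[\varphi(G_n\cdot x);\,\pm(S_n-n\lambda)\ge t\sigma\sqrt n\big]=(1-\Phi(t))\,e^{\pm\frac{t^3}{\sqrt n}\zeta(\pm\frac t{\sqrt n})}\big(\nu(\varphi)+o(1)\big).$$

*(ii) For $|t|\le t_n$ and any fixed Riemann integrable $\psi$ with compact support,*
$$\mathbb E\big[\varphi(G_n\cdot x)\,\psi(S_n-n\lambda-t\sigma\sqrt n)\big]=\frac{e^{-\frac{t^2}2+\frac{t^3}{\sqrt n}\zeta(\frac t{\sqrt n})}}{\sigma\sqrt{2\pi n}}\Big(\nu(\varphi)\int\psi+o(1)\Big).$$

*Proof.* Assume $\varphi\ge0$ and $\|\varphi\|_\gamma\le1$. For $|t|\le t_n$, let $s=o(1)$ solve $\Lambda'(s)=\lambda+\sigma t/\sqrt n$. Put
$$I=n\big(s\Lambda'(s)-\Lambda(s)\big)=\frac{t^2}2-\frac{t^3}{\sqrt n}\zeta\Big(\frac t{\sqrt n}\Big),\qquad k=\lceil(1+t_n)\sqrt n\rceil .$$
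Then $k=o(n)$ and $I=o(k)$. By Proposition 3, Lemma 4 applies with radius $r/2$ to
$$\pi_s(dw)=e^{I+sw}\,\mathbb E[\varphi(G_n\cdot x);\,S_{n,k}-n\Lambda'(s)\in dw],$$
$$L(z)=\Lambda(s+z)-\Lambda(s)-z\Lambda'(s),\qquad B(z)=A_{n,k}(s+z).$$
Here $\tau=\sigma+o(1)$ and $\sup|H'-\nu(\varphi)\Phi'|=o(1)$.

Fix $U$. By (L3), there is $p$ with $\|P_{iu}^p\|\le1/4$ for $r_1\le|u|\le U$. By continuity, $\|e^{-p\Lambda(s)}P_{s+iu}^p\|\le1/2$ on this set once $n$ is large. So (4) gives $|\hat\pi_s(u)|\le C_U2^{-n/p}e^{2k}$ there, which is exponentially small. As $U$ is arbitrary, the error in Lemma 4 is $o(n^{-1/2})$.

Let $J$ be an interval on which $e^{-sw}$ is integrable and at most $2$. The superlevel sets of $e^{-sw}\mathbf 1_J(w)$ are intervals. Integrating the estimate of Lemma 4 over the levels gives
$$\int_Je^{-sw}\pi_s(dw)=\frac1{\tau\sqrt n}\int_Je^{-sw}\Big[\nu(\varphi)\Phi'\Big(\frac w{\tau\sqrt n}\Big)+o(1)\Big]dw+o(n^{-1/2}).\tag{9}$$
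By (3), the left side equals $e^I\,\mathbb E[\varphi(G_n\cdot x);\,S_n-n\lambda-t\sigma\sqrt n\in J]$ up to an error $Ce^{I-ck}=o(n^{-1/2})$.

For a fixed bounded $J$, (9) is (ii) with $\psi=\mathbf 1_J$. Squeezing a real $\psi$ between step functions gives (ii) in general.

For (i), the range $t\le1$ follows from Theorem 1(a). For $t\ge1$, take $J=[0,\infty)$ and put $t'=s\tau\sqrt n=t(1+o(1))$. The right side of (9) is
$$\nu(\varphi)\int_0^\infty e^{-t'v}\Phi'(v)\,dv+o(1/t).$$
Replacing $t'$ with $t$ costs at most $|1/t'-1/t|=o(1/t)$. Finally,
$$\int_0^\infty e^{-tv}\Phi'(v)\,dv=e^{t^2/2}(1-\Phi(t))\ge c/t,$$
which gives the upper tail. The same computation with $-t$ in place of $t$ and $J=(-\infty,0]$ gives the lower tail. ∎
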